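\documentclass[prb,aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Fermi-Surface Control of the Relative Phase of the Ionic and
Electronic Density Profiles in Liquid Metal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the exact asymptotic form of the ionic and valence density profiles
of a liquid metal surface in the planar, nonlinear theory of Kohn-Sham
electrons coupled to classical ions. Both profiles end in a wave of wave number
$2k_F$, whose amplitudes are fixed by bulk properties alone. Their relative
phase is exactly $0$ or $\pi$, according to the sign of the pseudoatom form
factor at $2k_F$. The known correlation with the ratio of pseudoatom width to
layer spacing therefore does not hold at depth, and neither does the
superposition of pseudoatoms. For Si the phase is predicted to reverse.
\end{abstract}

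\maketitle

The ions of a liquid metal form layers beneath its free surface, as x-ray
reflectivity has established.\cite{xray} The valence electrons are layered too,
but their maxima need not coincide with those of the ions. Rice and
coworkers\cite{rice} found the two profiles in opposite phase in the alkalis.
Gonz\'alez, Gonz\'alez and Stott (GGS)\cite{ggs,ggs2} then showed, by
orbital-free simulations, that the phase changes from opposite in Li to nearly
equal in Si. It correlates with $\sigma/\lambda$, the width of the pseudoatom
divided by the layer spacing. GGS reproduced this trend by superposing
pseudoatoms, and concluded that Friedel oscillations cause neither the layering
nor the phase shift. Kohn-Sham simulations of Na\cite{walker} did detect
Friedel oscillations in the valence density, but no appreciable effect on the
ionic forces. All these conclusions rest on the first few layers.

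Several theoretical results bear on the problem. Louis and
Ashcroft\cite{louis} classified bulk electron-ion structure factors by the sign
of the pseudoatom form factor at the main diffraction peak. For short-range
forces, Evans {\it et al.}\cite{evans} showed that interfacial profiles decay
exponentially, with the period and decay length of the bulk correlations. A
metal also has a Fermi surface, which produces an algebraic tail in the
electron density of rigid jellium.\cite{lang} It is known that Friedel
oscillations are screened,\cite{langer} that they can displace the planes of a
solid,\cite{cho} and that bulk correlations inherit the tails of long-range
forces.\cite{enderby} We know of no derivation of the amplitude or phase of the
tail when the ions are a liquid and respond self-consistently.

This communication supplies that derivation. It treats the electronic kinetic
energy exactly and assumes neither superposition nor weak layering near the
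surface. We use two-component density functional theory of the kind developed
by Evans and Hasegawa,\cite{hasegawa} in atomic units with $k_B=1$. The liquid
occupies $z>0$. Its ionic and valence profiles are $\rho=\rho_0+\delta\rho$ and
$n=n_0+\delta n$, with $n_0=Z\rho_0=k_F^3/3\pi^2$. The ions have temperature
$T$. The electrons are, for the moment, in their ground state, with Fermi
energy $\mu=k_F^2/2$. Summing over spin and parallel momentum gives
\begin{equation}
n(z)=\pi^{-1}(\mu-H)_+(z,z),\qquad H=-\tfrac12\partial_z^2+V(z),
\label{ks}
\end{equation}
where $x_+=\max(x,0)$. The other equilibrium conditions are
\begin{align}
&V=\phi+w_c*\delta\rho+v_{xc}(n)-v_{xc}(n_0),\label{pot}\\
&\phi''=-4\pi(\delta n-Z\delta\rho),\label{poisson}\\
&T\ln(\rho/\rho_0)+\delta\mu_{ex}[\rho]-Z\phi+w_c*\delta n=0.\label{ion}
\end{align}
Here $*$ is convolution in $z$, $w_c$ is the non-Coulomb part of the
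pseudopotential, and $v_{xc}$ is a smooth local exchange-correlation potential,
with $f_{xc}=v_{xc}'(n_0)$. The term $\delta\mu_{ex}$ describes packing. It may
be any functional that equals $J*\delta\rho$ plus a remainder bounded by a
constant times the largest value of $\delta\rho^2$ within a fixed distance.
The hard-sphere functional of Rosenfeld\cite{rosenfeld} is an example. The
kernels $w_c$ and $J$ are real, even, bounded and of finite range.

Let $\Pi(q)>0$ be the Lindhard function, so that
$\Pi(2k_F)=k_F/2\pi^2=3n_0/4\mu$, and define
\begin{align*}
w(q)&=w_c(q)-4\pi Z/q^2,\\
A(q)&=T/\rho_0+J(q)+4\pi Z^2/q^2,\\
\epsilon(q)&=1+\Pi(q)\,(4\pi/q^2+f_{xc}).
\end{align*}
The pseudoatom form factor $F$ and the bulk ionic structure factor $S$ of this
theory are given by
\begin{equation}
F=-\frac{\Pi w}{\epsilon},\qquad
\frac{T}{\rho_0S}=A-\frac{\Pi w^2}{\epsilon}.
\label{bulk}
\end{equation}

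We consider any solution with the following three properties. (a) The metal
confines its electrons: $V$ is bounded, and $V\ge\mu+\Delta$ for $z<-z_0$, with
some $\Delta>0$ and $z_0\ge2$. (b) The functions $\delta\rho$, $\delta n$ and
$\phi$ are bounded for $z>z_0$ and tend to zero, at no prescribed rate. (c) The
bulk is stable: $\epsilon(q)>0$ for $q>0$, and $0<S(q)<\infty$ for all $q$,
including the limit $q\to0$. Equations (\ref{pot})--(\ref{ion}) are needed only
for $z>z_0$. The outer layers are thus arbitrary, and the boundary may be a
free surface or an insulating wall.

Our result is that, for some constant $\gamma$,
\begin{align}
\frac{\delta\rho}{\rho_0}
&=\frac{SF}{2T}\,\frac{\cos(2k_Fz-2\gamma)}{z^2}
+O\!\Big(\frac{\ln z}{z^3}\Big),\label{main1}\\
\frac{\delta n}{n_0}
&=\Big[\frac1\epsilon+\frac{4\mu SF^2}{3ZT}\Big]
\frac{3\cos(2k_Fz-2\gamma)}{(2k_Fz)^2}
+O\!\Big(\frac{\ln z}{z^3}\Big),\label{main2}
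\end{align}
where $S$, $F$ and $\epsilon$ are evaluated at $2k_F$. The surface enters only
through $\gamma$, which is common to both profiles. Since the bracket is
positive, {\it the profiles are exactly in phase if $F(2k_F)>0$ and exactly in
opposite phase if $F(2k_F)<0$.} The proof has four steps. Throughout, $C$ and
$c$ denote positive constants independent of $z$, and $z$ is large.

(i) {\it The electron density at depth.} Let $\eta=\sup_{x\ge z/2}|V(x)|$,
which tends to zero by (b). We claim that
\begin{align}
\delta n(z)={}&-\int_{z/2}^\infty\Pi(z-x)V(x)\,dx+s_R(z)\nonumber\\
&+O\big(\eta^2\ln(1/\eta)+\eta/z\big),
\label{local}
\end{align}
where $s_R=O(z^{-2})$ is a reflected wave defined below.

Let $G=(H-E)^{-1}$, $E=k^2/2$ and $\kappa={\rm Im}\,k\ge0$. The spectral
theorem and Cauchy's formula turn Eq.~(\ref{ks}) into
\begin{equation}
n(z)=-\frac1{\pi^2}\,{\rm Im}\int_\Gamma(\mu-E)\,G(z,z;E)\,dE.
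\label{contour}
\end{equation}
The path $\Gamma$ rises from $\mu$ to $\mu+iy_0$, with $y_0>0$ fixed, runs left
to ${\rm Re}\,E=\inf V-1$, and descends to the real axis. On its first side
$E=\mu+iy$, $(\mu-E)dE=y\,dy$ and $cy\le\kappa\le Cy$. On the other two sides
$\kappa\ge c$. The free value $G=i/k$ gives $n_0$. The first Born term gives
the Lindhard kernel in real space,
\begin{equation}
\Pi(t)=\frac1{\pi^2}\,{\rm Im}\int_\Gamma\frac{\mu-E}{k^2}\,e^{2ik|t|}\,dE,
\label{kernel}
\end{equation}
and hence $|\Pi(t)|\le C(1+|t|)^{-2}$.

Let $\psi$ be the solution of $H\psi=E\psi$ that decays at $-\infty$. With
$m=\psi'/\psi$, define the local reflection amplitude
\[
R(x;E)=\frac{ik+m}{ik-m}.
\]
From $({\rm Im}\,\bar\psi\psi')'=-2\,{\rm Im}E\,|\psi|^2$ we get
${\rm Im}\,m\le0$, so $|ik-m|\ge{\rm Re}\,k\ge c$ on the first two sides of
$\Gamma$. On the third side $({\rm Re}\,\bar\psi\psi')'\ge0$, so
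${\rm Re}\,m\ge0$ and $|ik-m|\ge\kappa\ge c$. Therefore $|R|\le C$ on $\Gamma$,
for every $x$.

Now set $V$ to zero beyond $z/2$. For $x,x'\ge z/2$ the Green function of this
truncated problem is
\[
G_*(x,x')=\frac ik\Big[e^{ik|x-x'|}+R(z/2;E)\,e^{ik(x+x'-z)}\Big],
\]
and $|G_*|\le Ce^{-\kappa|x-x'|}$. Restore the rest of $V$ by a Born series.
Each order costs a factor at most $C_1\eta/\kappa$ in the supremum norm, so for
$\kappa\ge2C_1\eta$,
\begin{align}
G(z,z)={}&\frac ik+\frac ikR(z/2;E)\,e^{ikz}\nonumber\\
&+\frac1{k^2}\int_{z/2}^\infty e^{2ik|z-x|}V(x)\,dx+{\cal E},
\label{born}
\end{align}
with $|{\cal E}|\le C(\eta/\kappa)^2+C(\eta/\kappa)e^{-\kappa z/2}$. The first
part of this bound covers the second and higher orders. The second part covers
the first-order terms that contain $R$. Integration along $\Gamma$ gives the
error stated in Eq.~(\ref{local}).

It remains to treat the segment $y\le C\eta$, where the series may diverge. Put
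$\Psi(x)=G(x,z)$ and $Q=|\Psi'|^2+k_F^2|\Psi|^2$. For $x>z$ we have
$\Psi''=-k_F^2\Psi+2(V-iy)\Psi$, which implies $|Q'|\le2(\eta+y)Q/k_F$.
Consequently
\[
\frac{c\,|G(z,z)|^2}{\eta+y}\le\int_z^\infty\! Q\,dx
\le C\!\int_z^\infty\!|\Psi|^2dx\le\frac{C|G(z,z)|}{y}.
\]
The middle inequality uses $|\Psi''|\le C|\Psi|$ and the standard estimate
$\|\Psi'\|_2\le C(\|\Psi\|_2+\|\Psi''\|_2)$. The last uses
$y\int|\Psi|^2dx={\rm Im}\,G(z,z)$. Thus $|G(z,z)|\le C\eta/y$ on this segment.
The explicit terms of Eq.~(\ref{born}) obey the same bound, so ${\cal E}$
contributes only $O(\eta^2)$. This proves Eq.~(\ref{local}), with
\begin{equation}
s_R=-\frac1{\pi^2}\,{\rm Im}\int_\Gamma(\mu-E)\frac ik
R(z/2;E)\,e^{ikz}dE.
\label{sR}
\end{equation}
Since $R$ is bounded, $s_R=O(z^{-2})$.

(ii) {\it A stability estimate.} Let $Y(t)=e^{-|t|}/2$, whose transform is
$Y(q)=1/(1+q^2)$. Two integrations by parts convert Eq.~(\ref{poisson}) into
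\[
\phi(z)=\int_{z/2}^\infty\!Y(z-x)\big[\phi+4\pi(\delta n-Z\delta\rho)\big]dx
+O(e^{-z/2}).
\]
The linear parts of Eqs.~(\ref{ion}), (\ref{local}), (\ref{pot}) and this
equation act on the vector $u=(\delta\rho,\delta n,V,\phi)$ as
\[
{\cal L}u(z)=M_\infty u(z)+\int_{z/2}^\infty M_1(z-x)u(x)\,dx,
\]
with a constant matrix $M_\infty$ and $|M_1(t)|\le C(1+|t|)^{-2}$. The
untruncated kernel $M=M_\infty\delta+M_1$ has the real Fourier transform
\[
M(q)=\begin{pmatrix}
T/\rho_0+J&w_c&0&-Z\\
0&1&\Pi&0\\
-w_c&-f_{xc}&1&-1\\
4\pi ZY&-4\pi Y&0&1-Y
\end{pmatrix}.
\]
Eliminating $V$ and $\phi$ gives
\[
\det M=\frac{q^2}{1+q^2}\,(A\epsilon-\Pi w^2)
=\frac{q^2\epsilon}{1+q^2}\,\frac{T}{\rho_0S}.
\]
By (c) this has no real zero. Its limits at $q=0$ and $q=\infty$ are also
nonzero. Wiener's lemma\cite{wiener} states that if a constant plus the
transform of an integrable function has no zero, even at infinity, then its
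reciprocal has the same form. By Cramer's rule, $M$ therefore has a convolution
inverse $K=M_\infty^{-1}\delta+K_1$ with $K_1$ integrable.

Write $\bar u(z)=\sup_{x\ge z}|u(x)|$. Let $p>0$ be nonincreasing, with
$p(z/4)\le Bp(z)$. We claim that there is an $\alpha>0$, depending only on $M$
and $B$, such that for any bounded $u$,
\begin{equation}
|{\cal L}u(z)|\le p(z)+\alpha\,\bar u(z/2)\ \Longrightarrow\ u=O(p),
\label{stab}
\end{equation}
the inequality being required for all large $z$.

To see this, fix $z$, set $u$ to zero below $z/4$, and let $W$ be the
convolution of the result with $M$. Everywhere $|W|\le C\bar u(z/4)$. For
$x\ge z/2$, $W(x)$ differs from ${\cal L}u(x)$ by an integral over $[z/4,x/2]$,
which is at most $C\bar u(z/4)/z$. Since $u=K*W$ on $[z,\infty)$,
\[
\bar u(z)\le Cp(z/2)
+C\Big[\alpha+\frac1z+\int_{z/2}^\infty\!|K_1|\,dt\Big]\bar u(z/4).
\]
For small $\alpha$ and large $z$, the coefficient of $\bar u(z/4)$ is below
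$1/(2B)$. The ratio $h=\bar u/p$ then satisfies $h(z)\le C+h(z/4)/2$, so it is
bounded. This proves (\ref{stab}).

For our solution, step (i) and the quadratic remainders of Eqs.~(\ref{pot}) and
(\ref{ion}) give
\begin{equation}
{\cal L}u=e_2s_R+O\big(\bar u^2\ln(1/\bar u)+\bar u/z+e^{-z/2}\big),
\label{full}
\end{equation}
where $e_2=(0,1,0,0)$ and $\bar u=\bar u(z/2)\to0$. Applying (\ref{stab}) with
$p=Cz^{-2}$ yields $u=O(z^{-2})$. The remainder in Eq.~(\ref{full}) is
therefore $O(z^{-3})$.

(iii) {\it The reflected wave.} The Schr\"odinger equation is equivalent to
\begin{equation}
\partial_xR=2ikR-\frac ikV(1+R)^2.
\label{riccati}
\end{equation}
At $E=\mu$, property (a) makes $\psi$ real, and so $|R|=1$. This total
reflection is the reason why the amplitudes do not depend on the surface. As
$V=O(x^{-2})$, Eq.~(\ref{riccati}) gives
$R(x;\mu)=re^{2ik_Fx}+O(1/x)$ with $|r|=1$. We write $r=-e^{-2i\gamma}$.

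For $E$ near $\mu$ with ${\rm Im}\,E\ge0$, put $\theta=e^{2i(k-k_F)x}$ and
$D=R(x;E)-\theta R(x;\mu)$. We have $|\theta|\le1$ and
$|\theta-1|\le C|E-\mu|x$, so Eq.~(\ref{riccati}) implies
\[
|D'-2ikD|\le Cx^{-2}\big(|D|+|E-\mu|\,x\big).
\]
Because $\mu$ lies below the barrier, $R(z_0;E)$ is analytic near $\mu$, and
$|D(z_0)|\le C|E-\mu|$. Since ${\rm Re}(2ik)\le0$, Gronwall's inequality gives
$|D(x)|\le C|E-\mu|\ln x$. Hence
\begin{equation}
R(z/2;E)=re^{ikz}+O\big(1/z+|E-\mu|\ln z\big).
\label{Rlim}
\end{equation}
In Eq.~(\ref{sR}) this error contributes $O(z^{-3}\ln z)$, and the part of
$\Gamma$ away from $\mu$ is exponentially small. The main term is an integral
of $(i/2)(k_F^2-k^2)re^{2ikz}dk$ starting at $k_F$. Integrating by parts, we
obtain $s_R=s+O(z^{-3}\ln z)$, where
\begin{equation}
s(z)=\frac{k_F\cos(2k_Fz-2\gamma)}{4\pi^2z^2}
\label{s}
\end{equation}
is the wave of Lang and Kohn.\cite{lang}

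(iv) {\it The amplitudes.} Let $\tilde u(z)=M(2k_F)^{-1}e_2\,s(z)$. For
$x\ge z/2$ we have $|x^{-2}-z^{-2}|\le Cz^{-2}\min(|x-z|/z,1)$. Replacing
$x^{-2}$ by $z^{-2}$ in ${\cal L}\tilde u$ thus costs $O(z^{-3}\ln z)$.
Extending the integral to the whole line then costs $O(z^{-3})$. It follows
that ${\cal L}\tilde u=e_2s+O(z^{-3}\ln z)$, and so
${\cal L}(u-\tilde u)=O(z^{-3}\ln z)$. A second use of (\ref{stab}) gives
$u=\tilde u+O(z^{-3}\ln z)$. The density components of $\tilde u$ solve
\begin{equation}
A\,\delta\rho+w\,\delta n=0,\qquad
\Pi w\,\delta\rho+\epsilon\,\delta n=s,
\label{two}
\end{equation}
with coefficients taken at $2k_F$. By Eq.~(\ref{bulk}),
$\delta\rho=\rho_0SFs/(T\Pi)$ and $\delta n=s/\epsilon+F\delta\rho$. Inserting
Eq.~(\ref{s}) and the value of $\Pi(2k_F)$ yields Eqs.~(\ref{main1}) and
(\ref{main2}), and completes the proof.

The result extends to a small electronic temperature $T_e$. Take a family of
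solutions with $T_e\to0$ at fixed $\mu$ and $T$. Suppose that (a) and (b) hold
uniformly, and that the bulk coefficients differ from those above by
$O(T_e^2)$. Then the leading terms of Eqs.~(\ref{main1}) and (\ref{main2}) are
both multiplied by the familiar thermal factor
\[
\zeta/\sinh\zeta,\qquad \zeta=z/\ell_T,\qquad \ell_T=k_F/2\pi T_e,
\]
and the error estimate holds uniformly for bounded $\zeta$. In particular, the
relative phase is unchanged.

Indeed, $n$ is now the average of Eq.~(\ref{ks}) over Fermi levels $\mu'$, with
weight $\{4T_e\cosh^2[(\mu'-\mu)/2T_e]\}^{-1}$. Levels outside a fixed
neighborhood of $\mu$ contribute an exponentially small amount, and step (i) is
uniform for the others. Equation (\ref{kernel}) gives
$|\partial_\mu\Pi(t)|\le C/(1+|t|)$. Together with the bound on $\Pi$ itself,
this shows that averaging changes the kernel by $O(T_e\ln T_e^{-1})$ in $L^1$
norm. So (\ref{stab}) applies with $p=C(z^{-2}+T_e^4)$. Step (iii) then holds
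for $z\le T_e^{-2}$, with $r$ read off at that depth. The average of
$e^{2iz\sqrt{2\mu'}}$ is $e^{2ik_Fz}\zeta/\sinh\zeta+O(T_e^2z)$. Step (iv),
with $s$ replaced by $s\zeta/\sinh\zeta$, therefore applies with
\[
p=C\big(z^{-3}\ln z+z^{-2}T_e\ln T_e^{-1}+T_e^2/z+T_e^4\big),
\]
the last term covering $z>T_e^{-2}$. For bounded $\zeta$ this is
$O(z^{-3}\ln z)$, as claimed.

Equation (\ref{main1}) shows that Friedel oscillations do layer the ions,
unless $F(2k_F)=0$. With ground-state electrons this layering outlasts any
exponentially damped stacking wave. It also violates the superposition
approximation. Adding pseudoatoms would give $\delta n=F\delta\rho$, whereas
the ratio of the leading terms is
\begin{equation}
\frac{\delta n}{\delta\rho}=F+\frac{\tau}{F},\qquad
\tau=\frac{3ZT}{4\mu\,\epsilon S}>0.
\label{ratio}
\end{equation}
The magnitude of this ratio is never less than $2\sqrt\tau$. Where
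superposition predicts a vanishing valence oscillation, it is the ionic one
that vanishes.

\begin{table}
\begin{tabular}{|c|c|c|c|c|c|}
\hline Metal & $\sigma/\lambda$ & $F(2\pi/\lambda)/Z$ & $\sigma k_F/\pi$ &
$F(2k_F)/Z$ & $\ell_T$ (\AA)\\
\hline Li & 0.64 & $-0.04$ & 0.56 & $+0.01$ & 33\\
\hline Mg & 0.58 & $-0.01$ & 0.63 & $-0.04$ & 19\\
\hline Al & 0.55 & $+0.02$ & 0.69 & $-0.05$ & 25\\
\hline Si & 0.45 & $+0.15$ & 0.67 & $-0.05$ & 15\\
\hline
\end{tabular}
\caption{The form factor (\ref{series}) at the stacking and Friedel wave
numbers. Widths, spacings, densities and temperatures are those of
Ref.~\onlinecite{ggs}, and $\ell_T$ is for $T_e=T$.\label{tab}}
\end{table}

To compare with the outer layers, we take for $F$ the transform of the model
pseudoatom $\exp(-|z/\sigma|^3)$ fitted by GGS. Termwise integration gives
\begin{equation}
\frac{F(q)}{Z}=\sum_{j\ge0}(-1)^j\,
\frac{\Gamma\big((2j+1)/3\big)}{\Gamma(1/3)}\,\frac{(q\sigma)^{2j}}{(2j)!},
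\label{series}
\end{equation}
which first changes sign near $q\sigma=3.57$. Superposition multiplies an
undamped wave of period $\lambda$ by $F(2\pi/\lambda)$. Its phase thus switches
at $\sigma/\lambda\approx0.57$, between the values for Al and Mg. This is the
criterion of Louis and Ashcroft\cite{louis} applied to the layers, and it
accounts for the trend found by GGS.

At depth, however, $\lambda$ must be replaced by $\pi/k_F$. Table~\ref{tab}
shows that Mg, Al and Si then all lie on the opposite-phase side. Si, nearly in
phase in its outer layers, is predicted to reverse its phase with depth. Li is
too close to the node for the fit to decide. The conclusion does not hinge on
that fit. For an empty-core pseudopotential with first node $k_0$, $F(q)$ is
negative for $k_0<q<3k_0$, and simple metals typically have
$0.75<k_0/2k_F<1$.\cite{louis} Every such metal ends in opposite phase,
whatever its valence and its value of $\sigma/\lambda$.

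In ordinary units the amplitude in Eq.~(\ref{main1}) is
$S|F|\hbar^2/(2m_ek_BTz^2)$. For Mg, Al and Si the fitted form factors make it
about $3.5$, $7.7$ and $5.3$ \AA$^2$, respectively, times $S/z^2$. For the same
metals $\tau/F^2$ is about $3.3$, $0.6$ and $0.8$, divided by $\epsilon S$. The
term missed by superposition is therefore comparable to the one it retains.

X rays see the core electrons as well. If $f_c>0$ is the core form factor at
$2k_F$, the tail of the total electron density is $(f_c+F+\tau/F)\delta\rho$.
It is in phase with the ions whenever $F>0$. For $F<0$ it is in phase if and
only if
\[
|F|+\tau/|F|<f_c .
\]
The in-phase behavior that GGS found for the total density thus persists in
most cases, but it fails in the narrow window $-\tau/f_c\le F<0$, however
numerous the core electrons are.

These results have definite limits. They constrain every solution with
properties (a)--(c), but we have not proved that such a solution exists, nor
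located the depth at which the tail overtakes the stacking wave. They do not
contradict the simulations of the outer layers. The planar theory also omits
capillary waves and the incoherent scattering of electrons by individual ions.
Both effects will reduce the amplitudes, particularly in Si, where the mean
free path is short. We expect the phase to be more robust, because the ratio
(\ref{ratio}) equals $-A/w$ and follows from the ionic and Poisson equations
alone. That expectation is not part of what has been proved.

In summary, the asymptotic phase between the ionic and valence profiles has
been obtained exactly in the planar Kohn-Sham theory of a liquid metal surface,
together with both amplitudes. It is set by the sign of the pseudoatom form
factor at $2k_F$, independently of the structure of the surface and of the
layer spacing. The correlation with $\sigma/\lambda$ describes the outer
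layers. Beneath them lies an ionic layering driven by the Fermi surface, which
for typical simple metals is in opposite phase to the valence electrons.

\end{document}
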